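\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MS}{\operatorname{SS}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ch}{\operatorname{Ch}}
\newcommand{\rh}{R\mathcal{H}om}
\newcommand{\Cn}{C_{\chi^*}}
\newcommand{\Cr}{C^{0}_{\chi^*}}
\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{es}[teo]{Example}
\newtheorem{oss}[teo]{Remark}
\newtheorem{df}[teo]{Definition}

\title{\sc An exact form of the microsupport estimate\\ for multi-microlocalization}
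\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Honda, Prelli and Yamazaki bounded the microsupport of a multi-microlocalized sheaf by a multi-normal cone. We replace this cone by a smaller one and prove that, for every complex constructible sheaf, the smaller cone equals the microsupport up to rotations of the normal variables. The rotations cannot be omitted. We also decide when the original estimate is an equality, and give applications to holonomic $\D$-modules.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

The microsupport of the specialization of a sheaf $F$ along a submanifold $M\subset X$ lies in the normal cone of $\MS(F)$ along $T^*_MX$, by a theorem of M.~Kashiwara and P.~Schapira \cite[Theorem 6.4.1]{KS90}. If $M$ is complex and $F$ is $\CC$-constructible, the two sets are equal. This follows from the $t$-exactness of specialization and from the formulas for characteristic cycles of V.~Ginsburg \cite{Gi86} and C.~Sabbah \cite{Sa85}.

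N.~Honda, L.~Prelli and S.~Yamazaki \cite[Theorem 3.6]{HPY} extended the estimate to the multi-specialization $\nu_\chi$ of \cite{HP13} and to its Fourier--Sato transform $\mu_\chi$. For a family $\chi=\{M_1,\dots,M_\ell\}$ of nested or transversal submanifolds (their conditions H1, H2 and H3) they proved
\[
\MS(\mu_\chi F)=\MS(\nu_\chi F)\subset \Cn(\MS(F)),
\]
the last set being the multi-normal cone along the conormal bundles of the $M_j$. Later, $\nu_\chi$ was defined for all simultaneously linearizable families and for weighted actions \cite{HP15}. R.~Sakamoto \cite{Sak} carried the estimate over to strongly regular subanalytic sheaves, with the same cone. We know of no general lower bound when $\ell\ge2$.

For $\ell\ge 2$ this cone can have larger dimension than the microsupport. We cut it by the equations $\re\theta=0$, where $\theta$ is the $\ell$-tuple of Euler symbols of the dilations, and call the result the \emph{reduced multi-normal cone} $\Cr(\MS(F))$. It is easy to see that it still contains $\MS(\nu_\chi F)$. We show that it is isotropic for every $\R$-constructible $F$.

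Our main result, Theorem \ref{main}, is the opposite inclusion. Let $\chi$ be complex and let $K=(S^1)^\ell$ act by rotating the normal variables. Then, for every $\CC$-constructible $F$,
\[
K\cdot\MS(\nu_\chi F)=K\cdot \Cr(\MS(F)).
\]
Outside an explicit set of resonant points the equality holds without $K$. The conditions H1, H2 and H3 are not needed, and weights are allowed. It follows that the estimate of \cite{HPY} is an equality exactly when $\nu_\chi F$ is again $\CC$-constructible. One would like to remove $K$ at all points, but that statement is false already for $\ell=2$. For $\ell=3$ we show that $\MS(\nu_\chi F)$ is not even determined by $\MS(F)$.

Several ingredients have earlier counterparts. Our dimension estimates are analogues of results on relative conormal spaces and their slopes, due to Kashiwara and Kawai \cite{KK79}, Sabbah \cite{Sa87}, and Brian\c{c}on, Maisonobe and Merle \cite{BMM02,Ma23}. The case where $\theta$ vanishes on the whole cone is analogous to that of morphisms without slopes \cite{BMM02,Ma13}; see also \cite{Na}. The decomposition of the cone into one-parameter limits parallels the description of phase limit sets in \cite{NS13}, and our test object is a lens in the spirit of \cite{GV}.

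Section 1 collects definitions and known facts. Section 2 treats the reduced cone for arbitrary sheaves. In Section 3 we study the geometry of the complex case, prove the main theorem and give the counterexamples. Section 4 contains the consequences for $\D$-modules.

\section{Multi-specialization and microsupport: a review}

This section fixes the setting and lists the facts about Morse groups that we use. Our conventions for sheaves are those of \cite{KS90}, and $k$ is a field.

\subsection{Notations}

All our statements are local, so we work in the local model of \cite{HP15}. Let $\FF$ be $\R$ or $\CC$ and fix weights $a_1,\dots,a_n\in\Z^\ell_{\ge0}$. Write $t\cdot x=(t^{a_1}x_1,\dots,t^{a_n}x_n)$ and
\[
X=\{x\in\FF^n;\ |x_i|<1\text{ for all }i\},\qquad
S=\{x\in\FF^n;\ |x_i|<1\text{ if }a_i=0\}.
\]
The group $A=(\R_{>0})^\ell$ acts on $S$. If $\FF=\CC$, so do $T=(\CC^\times)^\ell$ and $K=(S^1)^\ell$. For a linear subspace $W\subset\R^\ell$ put $A_W=\exp W$. Set
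\[
\widetilde X=\{(x,t)\in S\times\R^\ell;\ t\cdot x\in X\},\qquad \Omega=\widetilde X\cap(S\times A).
\]
Let $i_\Omega\colon\Omega\to\widetilde X$ and $s\colon S=S\times\{0\}\to\widetilde X$ be the inclusions, and let $\widetilde p\colon\Omega\to X$ be the map $(x,t)\mapsto t\cdot x$. The multi-specialization of $F\in D^b(k_X)$ is
\[
\nu_\chi F=s^{-1}Ri_{\Omega*}\widetilde p^{\,-1}F .
\]
It is $\R$-constructible if $F$ is, since $\widetilde p$ extends analytically to $\widetilde X$.

A family $\chi$ with $M_j=\{x_i=0\ (i\in I_j)\}$ corresponds to the weights $a_i$ whose $j$-th entry is $1$ for $i\in I_j$ and $0$ otherwise. We keep the letter $\chi$ for general weights.

\subsection{Cones in the cotangent bundle}

If $\FF=\CC$, we identify $(x;\xi)\in T^*S$ with the real covector $\re\langle\xi,dx\rangle$. The action lifts to $T^*S$ by $t\cdot(x;\xi)=(t^{a_i}x_i;\,t^{-a_i}\xi_i)_i$. It preserves
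\[
\alpha=\sum_i\xi_i\,dx_i,\qquad \theta=\sum_i x_i\xi_i\,a_i\colon T^*S\to\FF^\ell .
\]
The pull-back of $\alpha$ by $(t,q)\mapsto t\cdot q$ is
\begin{equation}\label{pull}
\alpha+\langle\theta,dt/t\rangle .
\end{equation}
Let $V_u$ be the generator of the action of $e^{\lambda u}$. It is the Hamiltonian field of $\theta_u=\langle u,\theta\rangle$. Thus $V_u(q)$ is tangent to a Lagrangian manifold $L$ over $\FF$ if and only if $d\theta_u$ vanishes on $T_qL$.

By \cite[Proposition 5.4.5]{KS90}, the inverse image of a sheaf $G$ by the submersion $(x,u)\mapsto e^u\cdot x$, $u\in W$, has microsupport
\begin{equation}\label{ssinv}
\{(q;\,u,\re\theta(q)|_W);\ e^u\cdot q\in\MS(G)\}.
\end{equation}

Let $\Lambda\subset T^*X$ be closed and conic, and put $\Lambda_t=\{q\in T^*S;\ t\cdot q\in\Lambda\}$. If $\Lambda=\MS(F)$, this is the microsupport of the inverse image $F_t$ of $F$ by $x\mapsto t\cdot x$. With $a=\sum_i a_i$ we have, for $t\in A$,
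\begin{equation}\label{poly}
(x;\xi)\in\Lambda_t\iff (t^{a_i}x_i;\,t^{a-a_i}\xi_i)_i\in\Lambda .
\end{equation}
The same holds for $t\in T$ if $\Lambda$ is $\CC^\times$-conic. For a subset $Q$ of $A$ or of $T$ define the closed conic set
\[
C_Q(\Lambda)=\{q\in T^*S;\ q=\lim q_m\text{ with }q_m\in\Lambda_{t_m},\ t_m\in Q,\ t_m\to0\},
\]
and put $\Cn(\Lambda)=C_A(\Lambda)$.

\begin{oss}\label{H123}
Suppose that $\chi$ satisfies H1, H2 and H3. Then $S$ is the sum $S_\chi$ of $\ell$ vector bundles over $\bigcap_jM_j$, with fiber variables $x^{(1)},\dots,x^{(\ell)}$. By \eqref{poly}, $\Cn(\Lambda)$ is the cone of \cite[\S 3]{HPY}. Moreover $\MS(\mu_\chi F)=\MS(\nu_\chi F)$ by \cite[Proposition 3.2]{HPY}, so all our results apply to $\mu_\chi$. In this case $K$ rotates the summands independently, and $\re\theta=0$ means $\re\langle x^{(j)},\xi^{(j)}\rangle=0$ for $j=1,\dots,\ell$.
\end{oss}

\subsection{Morse groups}

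For $G\in D^b(k_Y)$ and a real function $\varphi$ on a manifold $Y$, put
\[
m_{\varphi,y}(G)=(R\varGamma_{\{\varphi\ge\varphi(y)\}}G)_y .
\]
It vanishes if $d\varphi(y)\notin\MS(G)$. We shall use the following results of \cite{KS90}.

\begin{itemize}
\item[(M1)] (\S7.5.) Suppose that, near $q=d\varphi(y)$, the set $\MS(G)$ lies in a conic Lagrangian manifold which meets the graph of $d\varphi$ transversally at $q$. If $q\in\MS(G)$, then $m_{\varphi,y}(G)\ne0$.
\item[(M2)] (Corollary 5.4.19 and the proof of Proposition 5.4.20.) Let $f\colon Y\to(-\infty,0)$ be $C^1$, and proper and bounded below on $\supp G$. If $df(y)\in\MS(G)$ at only finitely many points $y$, then $R\varGamma(Y;G)$ is a successive extension of the $m_{f,y}(G)$.
\item[(M3)] (\S\S8.5, 8.6 and 10.3.) If $G$ is $\CC$-constructible, then $\MS(G)$ is a $\CC^\times$-conic complex analytic Lagrangian set, and it is the union of the microsupports of the perverse cohomology sheaves ${}^pH^jG$. If $G$ is perverse, $g$ is holomorphic, and the graph of $dg$ meets $\MS(G)$ in an isolated point over $y$, then $m_{\re g,y}(G)$ is concentrated in degree $0$.
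\end{itemize}
Recall also that the pull-back of $\alpha$ by an analytic map from a manifold into a conic subanalytic isotropic set is zero \cite[\S8.3]{KS90}.

\section{The reduced multi-normal cone}

Here $F\in D^b(k_X)$ is arbitrary and $\Lambda=\MS(F)$. We sharpen the upper bound, and show that for constructible sheaves the new bound has the right dimension.

\subsection{Specialization with restricted parameters}

For a locally closed subset $Q\subset A$ put
\[
H_Q=Ri_{\Omega*}\bigl((\widetilde p^{\,-1}F)_{\Omega\cap(S\times Q)}\bigr),\qquad \nu_QF=s^{-1}H_Q .
\]
Thus $\nu_A=\nu_\chi$. The next lemma adapts the proof of \cite[Theorem 3.7]{HPY}.

\begin{lem}\label{rel}
Let $Q$ be closed in $A$. If $(q;t,\tau)\in\MS(H_Q)$, then $(q,t)$ is a limit of points $(q_m,t_m)$ with $t_m\in Q$ and $q_m\in\Lambda_{t_m}$. Moreover $\MS(\nu_QF)\subset C_Q(\Lambda)$.
\end{lem}

\begin{proof}
By \eqref{ssinv}, every $(q;t,\tau)\in\MS(\widetilde p^{\,-1}F)$ has $q\in\Lambda_t$. By Corollary 6.4.5 and Theorem 6.3.1 of \cite{KS90}, the functors $(\cdot)_{S\times Q}$ and $Ri_{\Omega*}$ enlarge the microsupport at most by the operation $\widehat+$ with $\MS(k_{S\times Q})$ and $N^*(\Omega)$, respectively. Covectors in these two sets have zero component along $S$. Since the first functor produces a sheaf supported in $S\times Q$, the first claim follows. By \cite[Corollary 6.4.4]{KS90}, each point of $\MS(s^{-1}H_Q)$ is a limit of points $q_m$ with $(q_m;t_m,\tau_m)\in\MS(H_Q)$ and $t_m\to0$. This gives the second claim.
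\end{proof}

\begin{lem}\label{equiv}
For a closed convex set $D\subset\R^\ell$ define $b,\pi\colon S\times D\to S$ by $b(x,u)=e^u\cdot x$ and $\pi(x,u)=x$.
\begin{enumerate}
\item We have $b^{-1}\nu_\chi F\simeq\pi^{-1}\nu_\chi F$.
\item If $\R^\ell=W\oplus W'$ and $D$ is a closed ball in $W'$, then
\[
\nu_{\exp(W+D)}F\simeq R\pi_*b^{-1}\nu_{A_W}F .
\]
\end{enumerate}
\end{lem}

\begin{proof}
Extend $b$ and $\pi$ to maps $\widetilde X\times D\to\widetilde X$ by $\widetilde b(x,t,u)=(e^u\cdot x,e^{-u}t)$ and $\widetilde\pi(x,t,u)=(x,t)$. They differ by a homeomorphism of $\widetilde X\times D$ preserving $\Omega\times D$. As $D$ is convex, both inverse image functors commute with $Ri_{\Omega*}$. Now 1 follows from $\widetilde p\,\widetilde b=\widetilde p\,\widetilde\pi$.

In case 2, $\widetilde\pi$ maps $\widetilde b^{-1}(\Omega\cap(S\times A_W))$ homeomorphically onto $\Omega\cap(S\times\exp(W+D))$. Hence $H_{\exp(W+D)}\simeq R\widetilde\pi_*\widetilde b^{-1}H_{A_W}$. We conclude by proper base change to $t=0$.
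\end{proof}

\subsection{Estimate of microsupport}

\begin{df}
The \emph{reduced multi-normal cone} of $\Lambda$ is
\[
\Cr(\Lambda)=\Cn(\Lambda)\cap\{\re\theta=0\}.
\]
\end{df}

\begin{teo}\label{upper}
For every $F\in D^b(k_X)$, the set $\MS(\nu_\chi F)$ is $A$-invariant and
\[
\MS(\nu_\chi F)\subset\Cr(\MS(F)).
\]
If $F$ is $\R$-constructible, the right-hand side is subanalytic and isotropic.
\end{teo}

\begin{proof}
Apply Lemma \ref{equiv}.1 with $D=\R^\ell$ and compare microsupports using \eqref{ssinv}. This shows that $\MS(\nu_\chi F)$ is $A$-invariant and that $\re\theta=0$ on it. Lemma \ref{rel} then gives the inclusion.

For the last claim we may take $\FF=\R$. Let $\widetilde\Lambda$ be the closure of $\{(q,t);\ t\in A,\ q\in\Lambda_t\}$ in the part of $T^*S\times\R^\ell$ lying over $\widetilde X$. It is subanalytic by \eqref{poly}, and $\Cr(\Lambda)=\widetilde\Lambda\cap\{t=0,\ \theta=0\}$.

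By the uniformization theorem \cite{BM88}, $\widetilde\Lambda$ is the image of a real analytic manifold $N$ under a proper analytic map $(q,t)$. Discard the components of $N$ on which $t_1\cdots t_\ell$ vanishes identically. The image remains closed and dense in $\widetilde\Lambda$, so it is unchanged. By resolution of singularities we may assume that $t_1\cdots t_\ell=0$ is a normal crossing divisor in $N$. Outside the divisor, $t\cdot q$ takes values in $\Lambda$, so the form \eqref{pull} vanishes there.

Locally write the divisor as $y_1\cdots y_r=0$, and write each $t_j$ as a unit $c_j$ times a monomial in $y_1,\dots,y_r$. Then the analytic form $\alpha+\langle\theta,dc/c\rangle$ involves only $dy_1,\dots,dy_r$. Hence $\alpha$ vanishes on every submanifold of the stratum $\{y_1=\dots=y_r=0\}$ on which $\theta=0$. The set $\Cr(\Lambda)$ is the union of the images of countably many such submanifolds. By Sard's theorem, $\alpha$ vanishes on its regular part.
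\end{proof}

\begin{oss}
The estimate of \cite{Sak} is deduced from the one for classical sheaves by passing to an inductive limit. So $\Cn$ can be replaced by $\Cr$ there as well.
\end{oss}

\subsection{A criterion for belonging to the microsupport}

The following lemma shows that a transversal contribution of a subgroup $A_W$ cannot be cancelled by the remaining values of the parameter.

\begin{lem}\label{tube}
Let $W\subset\R^\ell$ be a linear subspace, and let $q\in\MS(\nu_{A_W}F)$ satisfy $\re\theta(q)=0$. Assume that $L=C_{A_W}(\Lambda)$ is a Lagrangian manifold near $q$, and that $V_u(q)\notin T_qL$ for all $u\in\R^\ell\setminus W$. Then $q\in\MS(\nu_\chi F)$.
\end{lem}

\begin{proof}
Choose a complement $W'$ of $W$; we may assume $W'\neq0$. By the assumption on $V_u$, there is a closed ball $D\subset W'$ centered at $0$ such that
\begin{equation}\label{isol}
e^u\cdot q\notin L\qquad(u\in D\setminus\{0\}).
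\end{equation}
The set $C_{\exp(W+\partial D)}(\Lambda)$ is the union of the sets $e^{-u}\cdot L$, $u\in\partial D$, so it does not contain $q$. The cone of the composition
\[
\nu_{\exp(W+\Int D)}F\longrightarrow\nu_\chi F\longrightarrow\nu_{\exp(W+D)}F
\]
is $\nu_{\exp(W+\partial D)}F$. By Lemma \ref{rel}, the composition is an isomorphism in the localized category $D^b(S;q)$. So the last term is a direct summand of $\nu_\chi F$ in that category, and it suffices to prove $q\in\MS(\nu_{\exp(W+D)}F)$.

Let $G$ be the inverse image of $\nu_{A_W}F$ on $S\times W'$ by $(x,u)\mapsto e^u\cdot x$. By \eqref{ssinv}, $\MS(G)$ contains $\widetilde q=(q;0,0)$. Near $\widetilde q$ it lies in a Lagrangian manifold $\widetilde L$ with
\[
T_{\widetilde q}\widetilde L=\{(w-V_u(q);\ u,\ \re d\theta(w)|_{W'});\ w\in T_qL,\ u\in W'\}.
\]
The real subspace $E=\{V_u(q);\ u\in W'\}$ is isotropic, so $(T_qL\cap E^\perp)+E$ is Lagrangian. Write $q=(x_0;\xi_0)$. Choose a real smooth function $\varphi$ on $S$ such that the graph of $d\varphi$ passes through $q$ and is transversal to this subspace.

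If a vector of $T_{\widetilde q}\widetilde L$ is tangent to the graph of $d(\varphi\circ\pi)$, then $w\in E^\perp$. Hence $w-V_u(q)=0$, which forces $u=0$ and $w=0$. By (M1), $m_{\varphi\circ\pi,(x_0,0)}(G)\ne0$.

For $u\in D\setminus\{0\}$, no covector $(q;u,\tau)$ lies in $\MS(G_{S\times D})$. This follows from \eqref{isol} and \cite[Corollary 6.4.5]{KS90}, as in Lemma \ref{rel}. So the Morse group of $G_{S\times D}$ for $\varphi\circ\pi$ at $(x_0,u)$ is zero. Lemma \ref{equiv}.2 and proper base change now give
\[
m_{\varphi,x_0}(\nu_{\exp(W+D)}F)\simeq m_{\varphi\circ\pi,(x_0,0)}(G)\ne0 .\qedhere
\]
\end{proof}

\section{Microsupport in the complex case}

From now on $\FF=\CC$. We first look for points at which Lemma \ref{tube} can be applied, and then prove the main theorem.

\subsection{Geometry}

Let $\Lambda\subset T^*X$ be a closed $\CC^\times$-conic complex analytic Lagrangian set. Dimensions of analytic sets are complex dimensions. For a rational subspace $W\subset\R^\ell$, let $T_W=\exp(W\otimes\CC)$ be the corresponding algebraic subtorus of $T$, and let $W^\perp\subset\CC^\ell$ be the annihilator of $W$. For $v\in\Z^\ell$ write $\lambda^v=(\lambda^{v_1},\dots,\lambda^{v_\ell})$. For $v\in\Z^\ell_{>0}$ put
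\[
\Lambda^v=C_{T_{\R v}}(\Lambda).
\]

\begin{lem}\label{limits}
\begin{enumerate}
\item The set $C_{T_W}(\Lambda)$ is analytic. It is the union of the sets $T_W\cdot\Lambda^v$ for $v\in W\cap\Z^\ell_{>0}$.
\item The set $\Lambda^v$ is Lagrangian, $\theta_v$ vanishes on it, and $\Lambda^v=C_{A_{\R v}}(\Lambda)$.
\item We have $\Cn(\Lambda)=\bigcup_vA\cdot\Lambda^v$ and $C_T(\Lambda)=K\cdot\Cn(\Lambda)$.
\end{enumerate}
\end{lem}

\begin{proof}
1. By \eqref{poly}, the set $\{(q,t);\ t\in T_W,\ q\in\Lambda_t\}$ is a difference of two closed analytic sets in a neighborhood of $T^*S\times\{0\}$. Its closure is therefore analytic, and $C_{T_W}(\Lambda)$ is the fiber of the closure over $t=0$.

A point $q$ of this fiber is the center of a holomorphic arc $(q(\lambda),t(\lambda))$ which lies in the set for $\lambda\ne0$. Write $t(\lambda)=c(\lambda)\lambda^v$ with $v\in\Z^\ell_{>0}$ and $c(0)\in T$. Applying the characters that are trivial on $T_W$, we get $v\in W$ and $c(0)\in T_W$. Since $c(\lambda)\cdot q(\lambda)\in\Lambda_{\lambda^v}$, we have $c(0)\cdot q\in\Lambda^v$. The other inclusion is clear.

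2. The closure $\widetilde\Lambda$ of $\{(q,\lambda);\ \lambda\ne0,\ q\in\Lambda_{\lambda^v}\}$ is analytic of pure dimension $n+1$, and $\lambda$ is non-constant on each local component. So $\Lambda^v$ has pure dimension $n$, and $\lambda$ is an open map on $\widetilde\Lambda$. In particular, each point of $\Lambda^v$ is a limit of points with $\lambda>0$, which gives $\Lambda^v=C_{A_{\R v}}(\Lambda)$.

The form $\alpha\wedge d\lambda$ vanishes on the regular part of $\widetilde\Lambda$. At a general point of $\{\lambda=0\}$ in the normalization, $\lambda$ is a power of a local coordinate $y$. Then $\alpha\wedge dy=0$, so $\alpha$ vanishes on $\{y=0\}$. Thus $\Lambda^v$ is Lagrangian. Since $V_v$ is tangent to $\Lambda^v$, we get $\theta_v=\alpha(V_v)=0$ on it.

3. For the first equality, repeat the proof of 1 with $t\in A$, using the real curve selection lemma. The second holds because $T=K\times A$ and $K$ is compact.
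\end{proof}

For $\sigma\in\CC^\ell$, let $W_\sigma\subset\R^\ell$ be the span of $\{u\in\Z^\ell;\ \langle u,\sigma\rangle=0\}$.

\begin{lem}\label{dims}
\begin{enumerate}
\item The fibers of the map $(\theta_u)_{u\in W}$ on $C_{T_W}(\Lambda)$ have dimension at most $n$.
\item Every non-empty fiber $\Lambda^v\cap\theta^{-1}(\sigma)$ has dimension at most $n-\operatorname{codim}W_\sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
1. Let $N\subset\Lambda^v$ be a complex submanifold on which $\theta_u$ is constant for all $u\in W$. On $T_W\times N$ the form \eqref{pull} is closed. So the differential of the action map $T_W\times N\to T^*S$ has isotropic image, and its rank is at most $n$. By Lemma \ref{limits}.1, each fiber is covered by the images of countably many such maps.

2. Let $W'$ be a rational complement of $W_\sigma$. Suppose that the fiber contains a manifold $N$ with $\dim N+\dim W'>n$. As above, the map $T_{W'}\times N\to T^*S$ has rank at most $n$, so one of its fibers has positive dimension. Hence there is a point $q$ with $\theta(q)=\sigma$ for which
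\[
E=\{t\in T_{W'};\ t\cdot q\in\Lambda^v\}
\]
has positive dimension.

The set $E$ is algebraic. Indeed, fix the coordinates $x_i$ with $a_i=0$ at their values at $q$. This defines a $T$-invariant affine space. Its intersection with $\Lambda^v$ is closed, analytic and invariant under $(x;\xi)\mapsto\lambda^v\cdot(x;\lambda^m\xi)$. For large $m$ this action has positive weights on all remaining coordinates. Expanding local equations at the origin into weighted homogeneous parts shows that the intersection is algebraic.

Thus $E$ contains an affine algebraic curve. This curve has a branch at infinity $t(\lambda)=c(\lambda)\lambda^u$, with $c(0)\in T$ and $0\neq u\in\Z^\ell\cap W'$. Since $t(\lambda)\cdot q\in\Lambda^v$, formula \eqref{pull} gives $\langle\sigma,dt/t\rangle=0$ on the branch. Taking the residue at $\lambda=0$, we find $\langle u,\sigma\rangle=0$. So $u\in W_\sigma\cap W'=0$, a contradiction.
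\end{proof}

\begin{lem}\label{dense}
Let $Y$ be an analytic set of pure dimension, and let $h\colon Y\to\CC^d$ be holomorphic with fibers of dimension at most $\dim Y-d$. If $R$ is a countable union of nowhere dense closed analytic subsets of $Y$, then $\{\re h=0\}\setminus R$ is dense in $\{\re h=0\}$.
\end{lem}

\begin{proof}
Near a point of $\{\re h=0\}$, complete $h$ to a finite map $(h,h')$ from an arbitrarily small neighborhood $U$ onto an open set $U'\subset\CC^d\times\CC^{\dim Y-d}$. The image of $R\cap U$ is a countable union of nowhere dense analytic subsets of $U'$. Each of them is nowhere dense in $U'\cap(\sqrt{-1}\,\R^d\times\CC^{\dim Y-d})$, by the identity theorem. Baire's theorem gives a point of the latter set outside the image of $R\cap U$. Any preimage of this point will do.
\end{proof}

\begin{df}
A point $q\in C_T(\Lambda)$ is \emph{non-resonant} if, for every $u\in\Z^\ell$ with $\theta_u(q)=0$, the function $\theta_u$ vanishes on a neighborhood of $q$ in $C_T(\Lambda)$.
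\end{df}

This property is $T$-invariant. When applying Lemma \ref{dense} to $\theta$, we identify $W^\perp$ with $\CC^d$ by means of a real basis.

\begin{prop}\label{good}
Let $q\in\Lambda^v$ be non-resonant, $W=W_{\theta(q)}$ and $d=\operatorname{codim}W$. There are an open neighborhood $Y$ of $q$ in $\Lambda^v$ and a nowhere dense closed analytic subset $R\subset Y$ with the following properties.
\begin{enumerate}
\item The map $\theta$ sends $Y$ to $W^\perp$, with fibers of dimension at most $n-d$.
\item Near each $q'\in Y\setminus R$, the set $C_{A_W}(\Lambda)$ coincides with $Y$ and is a complex Lagrangian manifold. Moreover $V_u(q')\notin T_{q'}Y$ for all $u\in\CC^\ell\setminus(W\otimes\CC)$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{limits}.2 we have $v\in W$ and
\[
\Lambda^v\subset C_{A_W}(\Lambda)\subset C_{T_W}(\Lambda).
\]
By non-resonance, $\theta$ takes values in $W^\perp$ on these sets near $q$. Property 1 follows, for small $Y$, from Lemma \ref{dims}.2 and the upper semicontinuity of fiber dimension.

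By Lemma \ref{dims}.1, $C_{T_W}(\Lambda)$ has dimension $n$ near $q$. So the three sets coincide near every point of $Y$ at which $C_{T_W}(\Lambda)$ is smooth. Let $R$ consist of the other points of $Y$, together with the points at which $\theta\colon Y\to W^\perp$ is not a submersion. By property 1, $R$ is nowhere dense. For $q'\notin R$ and $u\notin W\otimes\CC$, the form $d\theta_u$ is non-zero on $T_{q'}Y$. This proves property 2.
\end{proof}

\begin{prop}\label{generic}
The non-resonant points of $C_T(\Lambda)\cap\{\re\theta=0\}$ are dense in this set. The smallest closed analytic subset of $T^*S$ containing this set is $C_T(\Lambda)$.
\end{prop}

\begin{proof}
Let $C'$ be an irreducible component of $C_T(\Lambda)$. It is conic and $T$-invariant, because the groups involved are connected. Let $W$ be the span of the $u\in\Z^\ell$ with $\theta_u|_{C'}=0$, and put $d=\operatorname{codim}W$. Let $R'\subset C'$ be the union of the intersections with the other components and with the sets $\{\theta_u=0\}$, $u\in\Z^\ell\setminus W$. This is a countable union of nowhere dense analytic subsets. Every $q\in C'\setminus R'$ is non-resonant and has $W_{\theta(q)}=W$.

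By Lemma \ref{limits}.1, some such $q$ lies in a set $\Lambda^v$. By Proposition \ref{good}.2, the action map $T\times\Lambda^v\to T^*S$ has rank $n+d$ at points arbitrarily near $(1,q)$. Hence $\dim C'\ge n+d$. The fibers of $\theta\colon C'\to W^\perp$ have dimension at most $n$, by Lemma \ref{dims}.1 applied to $T$. So Lemma \ref{dense} applies to $C'$, and with $R=R'$ it proves the first claim.

Being closed and conic, $C'$ meets the zero section, so $C'\cap\{\re\theta=0\}$ is not empty. By Lemma \ref{dense} again, it lies in no proper closed analytic subset of $C'$. This proves the second claim.
\end{proof}

\subsection{The formula for the microsupport}

\begin{teo}\label{main}
Let $F\in D^b(k_X)$ be $\CC$-constructible and put $\Lambda=\MS(F)$.
\begin{enumerate}
\item A non-resonant point belongs to $\MS(\nu_\chi F)$ if and only if it belongs to $\Cr(\Lambda)$.
\item We have
\[
K\cdot\MS(\nu_\chi F)=K\cdot\Cr(\Lambda)=C_T(\Lambda)\cap\{\re\theta=0\}.
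\]
\item The smallest closed complex analytic subset of $T^*S$ containing $\MS(\nu_\chi F)$ is $K\cdot\Cn(\Lambda)$.
\end{enumerate}
\end{teo}

One more lemma is needed. It provides the points to which Lemma \ref{tube} is applied.

\begin{lem}\label{lens}
Let $F$ be $\CC$-constructible, $\Lambda=\MS(F)$, and let $W\subset\R^\ell$ be a linear subspace. If $L=C_{A_W}(\Lambda)$ is a complex Lagrangian manifold near $q\in L$, then $q\in\MS(\nu_{A_W}F)$.
\end{lem}

\begin{proof}
Add a coordinate of weight $0$ and replace $F$ by $F\boxtimes k_{\{0\}}$. We may then assume $q=(x_0;\xi_0)$ with $\xi_0\ne0$. Suppose that $q\notin\MS(\nu_{A_W}F)$.

\smallskip\noindent\emph{Step 1: a test object.}
Take a complex polynomial $g$ of degree at most $2$ such that $g(x_0)=0$ and the graph of $dg$ meets $L$ transversally at $q$. Put $\varphi=\re g$. Let $B_r$ denote the open ball of radius $r$ centered at $x_0$. Choose $r$ so that $\overline B_{3r}\subset S$, $dg\ne0$ on $\overline B_{3r}$, and $dg(x)\notin L$ for $x\in\overline B_{3r}\setminus\{x_0\}$. Let $\rho$ be a semi-algebraic $C^2$ function which equals $1$ on $B_r$ and is negative outside $B_{2r}$.

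For small $\epsilon>0$ and all $|c|\le\epsilon$, the covector $d\varphi+c\,d\rho$ is non-zero on $\overline B_{3r}$ and lies in $L$ only at $x_0$. Choose $r'<r$ with $|\varphi|<\epsilon$ on $\overline B_{r'}$. Put $\Delta=(-\delta,\delta)^\ell$, and let $L'\supset L$ be the closure of the union of the $\Lambda_t$ for $t\in A_W\cap\Delta$. By compactness, for small $\delta$ we have $\overline B_{3r}\times\Delta\subset\widetilde X$ and:
\begin{itemize}
\item[(a)] $|\varphi|<\epsilon$ on $\overline B_{r'}$;
\item[(b)] for $|c|\le\epsilon$, the covector $d\varphi+c\,d\rho$ is non-zero on $\overline B_{3r}$ and lies outside $L'$ on $\overline B_{3r}\setminus B_{r'}$;
\item[(c)] $dg(x)\notin\MS(\nu_{A_W}F)$ for $x\in\overline B_{r'}$.
\end{itemize}
These conditions persist under small changes of $g$. Since $q\in L$, there are smooth points $q'\in\Lambda_t$, with $t\in A_W\cap\Delta$, arbitrarily near $q$. After a small change of $g$ we can therefore fix such $t$ and $q'$ so that also:
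\begin{itemize}
\item[(d)] $q'$ lies over $B_{r'}$, and the graph of $dg$ meets $\Lambda_t$ transversally at $q'$.
\end{itemize}
Inside $B=B_{3r}$ put
\[
Z=\{\varphi+\epsilon\rho\ge0\},\qquad f=\varphi-\epsilon\rho,\qquad\Sigma=Z\cap\{f<0\}.
\]
The set $Z\cap\{f\le0\}$ is compact, because $\rho\ge0$ on it. By (a), the interior of $\Sigma$ contains $\overline B_{r'}$. For $G\in D^b(k_B)$ define
\[
\Phi(G)=\operatorname{RHom}(k_\Sigma,G)=R\varGamma(\{f<0\};R\varGamma_ZG).
\]
By Propositions 5.3.3 and 5.4.14 of \cite{KS90}, the non-zero covectors in $\MS(k_Z)$ and $\MS(k_\Sigma)$ are positive multiples of covectors $d\varphi+c\,d\rho$ with $|c|\le\epsilon$, at points outside $B_{r'}$. By (b), these two microsupports meet $L'$ only in the zero section.

\smallskip\noindent\emph{Step 2: we show that $\Phi(\nu_{A_W}F)\simeq\Phi(F_t)$.}
Let $H$ be the restriction of $H_{A_W}$ to $B\times\Delta$. By Lemma \ref{rel}, $\MS(H)$ projects into $L'$. Hence \cite[Proposition 5.4.14]{KS90} gives
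\[
\rh(k_{\Sigma\times\Delta},H)\simeq(D'k_\Sigma\boxtimes k_\Delta)\otimes H,
\]
where $D'=\rh(\,\cdot\,,k_B)$. Likewise $\rh(k_\Sigma,G)\simeq D'k_\Sigma\otimes G$ whenever $\MS(G)\subset L'$. Let $N$ be the direct image of the displayed object on $\Delta$. The projection is proper on its support, so
\[
N_0\simeq\Phi(\nu_{A_W}F),\qquad N_t\simeq\Phi(F_t).
\]
Since $H$ is a direct image from $B\times(A_W\cap\Delta)$, the object $N$ is the direct image of its restriction $N'$ to $A_W\cap\Delta$.

Apply Propositions 5.4.4 and 5.4.14 of \cite{KS90} on $B\times(A_W\cap\Delta)$, together with \eqref{ssinv}. In logarithmic coordinates, every covector in $\MS(N')$ has the form $\re\theta(x;\xi)|_W$ with $(x;\xi)\in L'\cap\MS(k_\Sigma)$. Then $\xi=0$, so the covector is zero. Thus $N'$ has locally constant cohomology. The sets $A_W\cap(0,\delta')^\ell$, $0<\delta'\le\delta$, are non-empty and convex in logarithmic coordinates. Hence $N_0\simeq N_t$.

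\smallskip\noindent\emph{Step 3: computation of $\Phi$.}
Let $\MS(G)\subset L'$. Then $\MS(R\varGamma_ZG)\subset\MS(G)-\MS(k_Z)$. So, if $df(x)\in\MS(R\varGamma_ZG)$, then $df+\lambda\,d(\varphi+\epsilon\rho)$ belongs to $\MS(G)$ at $x$ for some $\lambda\ge0$. By (b), $x\in B_{r'}$. On that ball $R\varGamma_ZG=G$ and $f=\varphi-\epsilon$. By (M2), $\Phi(G)$ is a successive extension of the groups $m_{\varphi,x}(G)$ at the points $x\in B_{r'}$ with $dg(x)\in\MS(G)$, provided these points are finite in number.

By (c) we get $\Phi(\nu_{A_W}F)=0$. On the other hand, $\{x\in B_{r'};\ dg(x)\in\Lambda_t\}$ is analytic, and it is compact by (b), so it is finite. By (M3), each $\Phi({}^pH^jF_t)$ is concentrated in degree $0$, and its dimension is the sum of the dimensions of the Morse groups. Consequently $H^j\Phi(F_t)\simeq\Phi({}^pH^jF_t)$. Choose $j$ with $q'\in\MS({}^pH^jF_t)$. By (d) and (M1), this group is non-zero, which contradicts Step 2.
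\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
1. One implication is Theorem \ref{upper}. Let $q\in\Cr(\Lambda)$ be non-resonant. By Lemma \ref{limits}.3 and $A$-invariance, we may assume $q\in\Lambda^v$ for some $v$. Take $W$, $Y$ and $R$ as in Proposition \ref{good}. By Lemma \ref{dense}, $q$ is a limit of points $q'\in Y\setminus R$ with $\re\theta(q')=0$. Each $q'$ belongs to $\MS(\nu_{A_W}F)$ by Lemma \ref{lens}, and hence to $\MS(\nu_\chi F)$ by Lemma \ref{tube}. As the microsupport is closed, it contains $q$.

2. The second equality follows from Lemma \ref{limits}.3 and the invariance of $\theta$. The set $K\cdot\MS(\nu_\chi F)$ is closed, and it is contained in $K\cdot\Cr(\Lambda)$. By 1 it contains all non-resonant points of the latter set. These are dense by Proposition \ref{generic}.

3. The smallest closed analytic set containing $\MS(\nu_\chi F)$ is $A$-invariant. It is then $T$-invariant, since no proper closed analytic subset of $T$ contains $A$. By 2 and Proposition \ref{generic}, it equals $C_T(\Lambda)=K\cdot\Cn(\Lambda)$.
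\end{proof}

\begin{cor}\label{crit}
For a $\CC$-constructible $F$ the following are equivalent.
\begin{enumerate}
\item $\MS(\nu_\chi F)=\Cn(\MS(F))$.
\item $\nu_\chi F$ is $\CC$-constructible.
\item $\theta$ vanishes on $\Cn(\MS(F))$.
\end{enumerate}
\end{cor}

\begin{proof}
An $\R$-constructible object is $\CC$-constructible if and only if its microsupport is $\CC^\times$-conic \cite[Theorem 8.5.5]{KS90}. Hence 1 implies 2. Under 2, $\re\theta$ vanishes on the $\CC^\times$-conic set $\MS(\nu_\chi F)$, so $\theta$ does too. Then Theorem \ref{main}.3 gives 3. Under 3, the two cones coincide and every point is non-resonant, so Theorem \ref{main}.1 gives 1.
\end{proof}

For $\ell=1$, condition 3 always holds by Lemma \ref{limits}.2. We recover the classical equality.

\subsection{Examples}

In the first two examples $\chi$ is of Majima type, so H1, H2 and H3 hold.

\begin{es}[The group $K$ cannot be omitted]
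Take coordinates $(y,z_1,z_2)$ on $X\subset\CC^3$. Let $M_j=\{z_j=0\}$ for $j=1,2$, and let $F=k_Z$ with $Z=\{z_2=yz_1\}$. On $S\cap\{z_1z_2\ne0\}$ use $w=yz_1/z_2$ in place of $y$. Then $\widetilde p^{\,-1}(Z)=\{w=t_2/t_1\}$, and this set meets small product neighborhoods in empty or contractible sets. Hence $\nu_\chi F=k_{\{w\in\R_{\ge0}\}}$ there. Over this open set, the cone $\Cn(\MS(F))$ consists of all covectors $\eta\,dw$, $\eta\in\CC$, at points with $w\in\R_{\ge0}$. It has real dimension $7$. On it $\theta=(w\eta,-w\eta)$, and inside it
\[
\Cr(\MS(F))=\{w\re\eta=0\},\qquad
\MS(\nu_\chi F)=\{w\re\eta=0,\ \re\eta\ge0\}.
\]
Both sets have real dimension $6$. They differ at the resonant points with $w=0$ and $\re\eta<0$.
\end{es}

\begin{es}[The microsupport of $F$ does not determine that of $\nu_\chi F$]
Let $X\subset\CC^3$, $M_j=\{z_j=0\}$ for $j=1,2,3$, and $P=\{z_1+z_2+z_3=0\}$. The perverse sheaves
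\[
F=k_{X\setminus P}[3],\qquad F'=k_X[3]\oplus k_P[2]
\]
both have microsupport $T^*_XX\cup T^*_PX$. Let $U\subset S$ be the open set where $0$ is interior to the triangle with vertices $z_1,z_2,z_3$. Over $z\in U$, the set $\widetilde p^{\,-1}(P)$ is the open ray spanned by the barycentric coordinates of $0$. So $\nu_\chi k_X\to\nu_\chi k_P$ is an isomorphism on $U$, and $\nu_\chi F$ vanishes on $U$. But $\nu_\chi F'$ has $k_S[3]$ as a direct summand.
\end{es}

\begin{es}[$\R$-constructibility is not enough]
Let $X\subset\CC$, $\chi=\{\{0\}\}$, and $F=k_Z$ with $Z=\{x+\sqrt{-1}\,y;\ 0\le y<x^2\}$. The restriction $k_{\{0\le y\le x^2\}}\to k_{\{y=x^2\}}$ specializes to the identity of $k_{\{y=0\}}$. Hence $\nu_\chi F=0$, although $\Cr(\MS(F))$ is not empty.
\end{es}

\section{Applications to holonomic $\D$-modules}

Let $X$ be a complex manifold, and let $\chi=\{Y_1,\dots,Y_\ell\}$ be a family of complex submanifolds satisfying H1, H2 and H3. Put $Y=\bigcap_jY_j$, and let $\tau\colon S_\chi\to Y$ be the projection. We identify the dual bundle $S^*_\chi$ with the conormal bundle of the zero section of $S_\chi$.

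For a holonomic $\D_X$-module $\M$, the complex $F=\rh_{\D_X}(\M,\OO_X)$ is $\CC$-constructible and $\MS(F)=\ch\M$ \cite[\S11.3]{KS90}. Thus Theorem \ref{main} and Corollary \ref{crit} apply to $\nu_\chi F=\rh_{\D_X}(\M,\nu_\chi\OO_X)$ and to $\mu_\chi F=\rh_{\D_X}(\M,\mu_\chi\OO_X)$. No regularity of $\M$ is required.

\begin{teo}\label{supp}
For every holonomic $\D_X$-module $\M$,
\[
K\cdot\supp\rh_{\D_X}(\M,\mu_\chi\OO_X)=K\cdot\bigl(S^*_\chi\cap\Cn(\ch\M)\bigr).
\]
\end{teo}

\begin{proof}
By Remark \ref{H123}, $\supp\mu_\chi F=S^*_\chi\cap\MS(\nu_\chi F)$. The set $S^*_\chi$ is $K$-invariant and $\theta$ vanishes on it. Intersect the formula of Theorem \ref{main}.2 with $S^*_\chi$.
\end{proof}

This yields a converse to the extension theorem \cite[Theorem 5.4]{HPY}.

\begin{cor}
Let $\M$ be holonomic. There is an isomorphism
\[
\rh_{\D_X}(\M,\nu_\chi\OO_X)\simeq\tau^{-1}\bigl(\rh_{\D_X}(\M,\OO_X)|_Y\bigr)
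\]
if and only if $Y$ is non-characteristic for $\M$.
\end{cor}

\begin{proof}
Sufficiency is the theorem just cited. Conversely, the microsupport of an inverse image by $\tau$ meets $S^*_\chi$ only in the zero section. If the isomorphism exists, Theorem \ref{supp} shows that the same holds for $\Cn(\ch\M)$.

Suppose that $q\in T^*_YX\cap\ch\M$ is non-zero. In local coordinates, the covector $t^{-1}\cdot q$ belongs to $S^*_\chi\cap(\ch\M)_t$ and has the same base point as $q$. Rescale it to unit length and let $t\to0$ in $A$ along a suitable sequence. The limit is a non-zero point of $S^*_\chi\cap\Cn(\ch\M)$, a contradiction.
\end{proof}

\begin{oss}
Theorem \ref{upper} applies to every coherent module, but Theorem \ref{main}.3 does not. Take the equation $(z_1\partial_1-\sqrt{-1}\,z_2\partial_2)u=0$ and $Y_j=\{z_j=0\}$. Then $\Cn(\ch\M)=\{\theta_1=\sqrt{-1}\,\theta_2\}$, while $\Cr(\ch\M)=\{\theta=0\}$ is a smaller analytic set. We do not know whether Theorem \ref{main}.2 holds for the solution complexes of all coherent modules.
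\end{oss}

\end{document}
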